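\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Hartogs' phenomenon for $k$-CF functions]{A short proof of Hartogs' phenomenon for $k$-CF functions over the right quaternionic Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shi and Wang that $k$-CF functions on the right quaternionic Heisenberg group $\mathbb H^n\times{\rm Im}\,\mathbb H$ extend across compact sets. Such a function is annihilated by $n$ commuting scalar operators, one for each quaternionic variable, and the extension is obtained by inverting one of them with an explicit kernel. No differential complex or a priori estimate is needed. The theorem was stated for $n\geq4$ and $k\geq2$. Our proof works for $n\geq2$ and every $k$, and an example shows that the statement is false for $n=1$.
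\end{abstract}
\maketitle

\section{Introduction}
In several complex variables, Hartogs' extension theorem has a well known short proof due to Ehrenpreis \cite{Ehrenpreis}. One cuts the function off near the hole and corrects the error by a compactly supported solution of the $\overline\partial$-equation. This solution is just a Cauchy integral in one variable, the other variables being parameters (cf. \cite[Theorems 2.3.1 and 2.3.2]{Hormander}).

In quaternionic analysis, Hartogs' phenomenon holds for regular and $k$-regular functions of several variables (cf. \cite{Pertici,Wang10}). Shi and Wang \cite{SW} found that it also holds for their tangential analogues on the \emph{right quaternionic Heisenberg group}. This is the space $\mathscr H=\mathscr H_n=\mathbb H^n\times{\rm Im}\,\mathbb H$, of dimension $4n+3$, with the product
\begin{equation}\label{mul}
(q,s)\cdot(x,t)=\Big(q+x,\ s+t+2\sum_{l=0}^{n-1}{\rm Im}(q_l\overline{x_l})\Big).
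\end{equation}
The \emph{$k$-CF functions} on an open set $\Omega\subset\mathscr H$ are the distributional solutions $u$, with values in the symmetric power $\odot^k\mathbb C^2$, of $\mathscr D_0u=0$. Here $\mathscr D_0$ is the \emph{tangential $k$-Cauchy-Fueter operator}, recalled in Subsection \ref{subCF}. We write $\mathcal A_k(\Omega)$ for the space of these solutions. In this paper we show that the one-variable argument above can be carried out on $\mathscr H$, and that it gives the following result.

\begin{thm}\label{hartogs}
Let $n\geq2$ and $k\geq1$. Suppose that $\Omega\subset\mathscr H_n$ is open, $K\subset\Omega$ is compact and $\Omega\setminus K$ is connected. Then every $u\in\mathcal A_k(\Omega\setminus K)$ is the restriction of some $U\in\mathcal A_k(\Omega)$.
\end{thm}

The case of bounded $\Omega$, $\dim\mathscr H\geq19$ (i.e. $n\geq4$) and $k\geq2$ is \cite[Theorem 1.1]{SW}. The proof given there constructs the tangential $k$-Cauchy-Fueter complex and establishes an $L^2$ estimate on a compact quotient of $\mathscr H$, using Jerison's Poincar\'e inequality. It then solves $\mathscr D_0u=f$ by inverting the Hodge-Laplacian, and controls the support of the solution by Geller's Liouville theorem and M\'etivier's theorem on analytic hypoellipticity. Later Wang \cite{Wang23} proved a Hartogs-Bochner extension for $k$-CF functions, under a momentum condition, on a class of right-type groups. That work rests on a subelliptic estimate, an abstract duality theorem and a Malgrange-type vanishing theorem. See also \cite{SR} for a Bochner-Martinelli type formula on right-type groups.

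The difficulty with the equation $\mathscr D_0u=f$ is that it is a nonelliptic matrix system with noncommuting entries. We avoid this equation altogether. The SubLaplacian is a sum $\Delta_b=\Delta_0+\cdots+\Delta_{n-1}$ of \emph{commuting scalar} operators, each of which annihilates $k$-CF functions. We extend $u$ only as a solution of
\begin{equation}\label{sep}
\Delta_0u=\cdots=\Delta_{n-1}u=0 .
\end{equation}
Solutions of (\ref{sep}) are real analytic, so the extension is automatically $k$-CF. It is given by the formula
\begin{equation*}
U=\widetilde u-T(\Delta_0\widetilde u),\qquad \widetilde u=(1-\chi)u,
\end{equation*}
where $\chi$ is a cut-off function and $T$ is convolution with a multiple of $(|q_0|^4+|s|^2)^{-2}$ on the subgroup $\mathscr H_1$. The only fact we need from analysis on $\mathscr H$ is the formula of Folland and Kaplan \cite{Folland,Kaplan} for the fundamental solution of $\Delta_b$, and we include its short verification.

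Several ingredients come from earlier work. The cut-off argument is that of \cite{Ehrenpreis}, and the use of $T$ is modelled on \cite[Theorem 2.3.1]{Hormander}. The bracket identities behind (\ref{sep}) are those by which Shi and Wang obtain $\mathscr D_0^*\mathscr D_0=\Delta_b$, and they also use harmonicity along slices in their support argument \cite[Subsections 2.6 and 4.2]{SW}. In Euclidean space, an extension theorem for separately harmonic functions was proved by Hamano \cite{Hamano}, and partial Laplacians appear in the compatibility conditions for the Cauchy-Fueter system on $\mathbb H^2$ (cf. \cite[Subsection 1.5]{MPT}). To our knowledge, the reduction of the extension problem on $\mathscr H$ to (\ref{sep}) and the example for $n=1$ are new.

In Section 2, we derive (\ref{sep}) and show that its solutions are real analytic. In Section 3, we solve the nonhomogeneous form of (\ref{sep}) with compact support and deduce Theorem \ref{hartogs}. In Section 4, which is not needed for the proof, we show that the condition $n\geq2$ is sharp. In the Appendix, we verify the fundamental solution.

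\section{The tangential $k$-Cauchy-Fueter operator and the SubLaplacian}
\subsection{Left invariant vector fields and the partial SubLaplacians}
Let $(e_1,e_2,e_3,e_4)=(1,\mathbf i,\mathbf j,\mathbf k)$, and write $q_l=\sum_{j=1}^4y_{4l+j}e_j$ and $s=s_1\mathbf i+s_2\mathbf j+s_3\mathbf k$. For $a\in\mathbb H$, let $(a)_1,(a)_2,(a)_3$ be the coefficients of $\mathbf i,\mathbf j,\mathbf k$ in $a$. By (\ref{mul}), Lebesgue measure is invariant under translations, $(q,s)^{-1}=(-q,-s)$, and the horizontal left invariant vector fields are
\begin{equation}\label{Y}
Y_{4l+j}=\partial_{y_{4l+j}}+2\sum_{\beta=1}^3(q_l\overline{e_j})_\beta\,\partial_{s_\beta},\qquad l=0,\ldots,n-1,\quad j=1,\ldots,4 .
\end{equation}
Fields with different $l$ commute, while $[Y_{4l+i},Y_{4l+j}]=4\sum_\beta(e_i\overline{e_j})_\beta\partial_{s_\beta}$. Hence
\begin{equation}\label{com}
\begin{aligned}
{}[Y_{4l+1},Y_{4l+2}]&=[Y_{4l+3},Y_{4l+4}],\\
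[Y_{4l+1},Y_{4l+3}]&=-[Y_{4l+2},Y_{4l+4}],\\
[Y_{4l+1},Y_{4l+4}]&=[Y_{4l+2},Y_{4l+3}].
\end{aligned}
\end{equation}
The \emph{partial SubLaplacians} and the \emph{SubLaplacian} are
\begin{equation*}
\Delta_l:=-\sum_{j=1}^4Y_{4l+j}^2,\qquad \Delta_b:=\sum_{l=0}^{n-1}\Delta_l .
\end{equation*}
The $\Delta_l$'s commute with one another. Each is its own transpose, because the fields (\ref{Y}) are divergence free.

\subsection{The tangential $k$-Cauchy-Fueter operator}\label{subCF}
Put $V_l:=Y_{4l+1}+\mathbf iY_{4l+2}$ and $W_l:=Y_{4l+3}+\mathbf iY_{4l+4}$. For $k\geq1$, the operator of \cite{SW} is
\begin{equation*}
(\mathscr D_0u)_{AA_2'\cdots A_k'}=\sum_{A_1'=0',1'}Z_A^{A_1'}u_{A_1'A_2'\cdots A_k'},\qquad
\begin{pmatrix}Z_{2l}^{0'}&Z_{2l}^{1'}\\ Z_{2l+1}^{0'}&Z_{2l+1}^{1'}\end{pmatrix}
=\begin{pmatrix}-W_l&-V_l\\ \overline V_l&-\overline W_l\end{pmatrix},
\end{equation*}
where $A=0,\ldots,2n-1$ and $u$ is symmetric in its $k$ primed indices. Let $u_m$ be the component of $u$ in which exactly $m$ indices equal $1'$. Then $\mathscr D_0u=0$ reads
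\begin{equation}\label{CF}
W_lu_m+V_lu_{m+1}=0,\qquad \overline V_lu_m-\overline W_lu_{m+1}=0,
\end{equation}
for $l=0,\ldots,n-1$ and $m=0,\ldots,k-1$.

\begin{lem}\label{harm}
If $u$ is $k$-CF, then $\Delta_lu_m=0$ for $l=0,\ldots,n-1$ and $m=0,\ldots,k$.
\end{lem}
\begin{proof}
Fix $l$ and drop it from the notation for vector fields. By (\ref{com}),
\begin{align*}
[V,\overline W]&=[Y_1,Y_3]+[Y_2,Y_4]+\mathbf i[Y_2,Y_3]-\mathbf i[Y_1,Y_4]=0,\\
V\overline V+\overline WW&=-\Delta_l-\mathbf i[Y_1,Y_2]+\mathbf i[Y_3,Y_4]=-\Delta_l .
\end{align*}
These two identities and their complex conjugates give
\begin{align*}
-\Delta_lu_m&=\overline W(Wu_m+Vu_{m+1})+V(\overline Vu_m-\overline Wu_{m+1}),\\
-\Delta_lu_{m+1}&=\overline V(Wu_m+Vu_{m+1})-W(\overline Vu_m-\overline Wu_{m+1}),
\end{align*}
for $m=0,\ldots,k-1$. The right hand sides vanish by (\ref{CF}).
\end{proof}

\subsection{The fundamental solution of the SubLaplacian}
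Let $N(q,s):=|q|^4+|s|^2$. The following formula is a special case of \cite{Kaplan}, and is checked in the Appendix.

\begin{prop}\label{fund}
For each $n\geq1$ there is $c_n>0$ such that $\Gamma_n:=c_nN^{-n-1}$ is locally integrable on $\mathscr H_n$ and
$\int\Gamma_n\,\Delta_b\varphi=\varphi(0)$ for all $\varphi\in C_0^\infty(\mathscr H_n)$.
\end{prop}

For $\varphi\in C_0^\infty(\mathscr H_n)$, set
\begin{equation*}
G_n\varphi(\xi):=\int_{\mathscr H_n}\varphi(\xi\eta)\Gamma_n(\eta)\,d\eta=\int_{\mathscr H_n}\Gamma_n(\xi^{-1}\eta)\varphi(\eta)\,d\eta .
\end{equation*}
The first integral shows that $G_n\varphi$ is smooth. We have
\begin{equation}\label{inv}
G_n\Delta_b\varphi=\varphi,\qquad \Delta_bG_n\varphi=\varphi .
\end{equation}
Indeed, the first identity is Proposition \ref{fund} applied to $\eta\mapsto\varphi(\xi\eta)$. The second is its transpose, since $\Gamma_n(\xi^{-1}\eta)$ is symmetric in $\xi$ and $\eta$. As for the ordinary Laplacian, the explicit kernel yields analyticity.

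\begin{cor}\label{anal}
A distribution $h$ satisfying $\Delta_bh=0$ on an open set $O\subset\mathscr H_n$ is real analytic there.
\end{cor}
\begin{proof}
Let $B\Subset O$ be a Euclidean ball with center $\eta_0$, and let $\psi\in C_0^\infty(O)$ equal $1$ near $\overline B$. The distribution $g:=\Delta_b(\psi h)$ has compact support disjoint from $\overline B$. For $\varphi\in C_0^\infty(B)$, (\ref{inv}) gives
\begin{equation*}
\langle h,\varphi\rangle=\langle\psi h,\Delta_bG_n\varphi\rangle=\langle g,G_n\varphi\rangle .
\end{equation*}
So on $B$, $h$ is the function $\eta\mapsto c_n\langle g,N(\xi^{-1}\eta)^{-n-1}\rangle$, where $g$ acts in the variable $\xi$. The polynomial $N(\xi^{-1}\eta)$ has no zero for $\xi$ near ${\rm supp}\,g$ and $\eta$ in a small complex neighborhood of $\eta_0$. Hence this function extends holomorphically to that neighborhood.
\end{proof}

\section{Hartogs' phenomenon}
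\subsection{The nonhomogeneous equations for the partial SubLaplacians}

\begin{thm}\label{solve}
Let $n\geq2$. Suppose that $f_0,\ldots,f_{n-1}\in C^\infty(\mathscr H_n)$ are supported in a compact set $S$ and satisfy $\Delta_lf_0=\Delta_0f_l$ for all $l$. Then there is $w\in C^\infty(\mathscr H_n)$ such that
\begin{equation*}
\Delta_lw=f_l,\qquad l=0,\ldots,n-1,
\end{equation*}
and $w=0$ on the unbounded component $O_\infty$ of $\mathscr H_n\setminus S$.
\end{thm}
\begin{proof}
Write $q=(q_0,q')$ with $q'\in\mathbb H^{n-1}$. By (\ref{Y}), $\Delta_0$ is the SubLaplacian of $\mathscr H_1$ in the variables $(q_0,s)$. Let $T$ be $G_1$ acting in these variables, with $q'$ as a parameter:
\begin{equation}\label{T}
Tf(q_0,q',s):=\int_{\mathscr H_1}f\big(q_0+x,\,q',\,s+t+2\,{\rm Im}(q_0\overline x)\big)\,\Gamma_1(x,t)\,dx\,dt,
\end{equation}
for $f\in C_0^\infty(\mathscr H_n)$. When $(q,s)$ stays in a bounded set, the integration is over a fixed compact set. So $Tf$ is smooth and may be differentiated under the integral sign. By (\ref{inv}), $\Delta_0Tf=T\Delta_0f=f$. For $l\geq1$, the operator $\Delta_l$ differentiates only in $q'$ and $s$, and its coefficients depend only on $q'$. Thus $\Delta_lTf=T\Delta_lf$ for every $l$, and $w:=Tf_0$ satisfies
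\begin{equation*}
\Delta_lw=T\Delta_lf_0=T\Delta_0f_l=f_l .
\end{equation*}

In particular $\Delta_bw=0$ on $O_\infty$, so $w$ is real analytic there by Corollary \ref{anal}. Choose $R$ with $S\subset\{|q'|\leq R\}$. By (\ref{T}), $w$ vanishes on $\{|q'|>R\}$. This is a nonempty open subset of $O_\infty$ because $n\geq2$. Therefore $w=0$ on $O_\infty$.
\end{proof}

\subsection{Proof of Hartogs' phenomenon}
\begin{proof}[Proof of Theorem \ref{hartogs}]
We may assume $K\neq\emptyset$. Scalar operators act on vector-valued functions componentwise. By Lemma \ref{harm} and Corollary \ref{anal}, $u$ satisfies (\ref{sep}) and is real analytic on $\Omega\setminus K$.

Take $\chi\in C_0^\infty(\Omega)$ with $\chi=1$ near $K$, and put $S:={\rm supp}\,\chi$. The function $\widetilde u:=(1-\chi)u$, defined to be $0$ on $K$, is smooth on $\Omega$. Each $f_l:=\Delta_l\widetilde u$ vanishes on $\Omega\setminus S$, and so extends by zero to a smooth function on $\mathscr H$ supported in $S$. We have $\Delta_lf_0=\Delta_0f_l$ since $\Delta_l$ and $\Delta_0$ commute. Let $w$ be the solution given by Theorem \ref{solve}, and set
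\begin{equation*}
U:=\widetilde u-w\qquad\text{on }\Omega .
\end{equation*}
Then $\Delta_lU=0$ for all $l$, so $U$ is real analytic by Corollary \ref{anal}.

The boundary of $O_\infty$ is nonempty and lies in $S\subset\Omega$. Hence $O_\infty\cap\Omega$ is a nonempty open subset of $\Omega\setminus K$. On this set $\chi=0$ and $w=0$, so $U=u$. As $\Omega\setminus K$ is connected, $U=u$ on all of $\Omega\setminus K$.

Finally, $\mathscr D_0$ has polynomial coefficients, so $\mathscr D_0U$ is real analytic on $\Omega$. It vanishes outside $K$. Extended by zero, it is a real analytic function on $\mathscr H$ with compact support, and so it is identically zero. Thus $U\in\mathcal A_k(\Omega)$.
\end{proof}

\begin{rem}
We used only that $\mathscr D_0$ has real analytic coefficients and that $\mathscr D_0u=0$ implies (\ref{sep}). So Theorem \ref{hartogs} also holds for $k=0$. In this case $u$ is scalar and $(\mathscr D_0u)_{AB}=Z_A^{0'}Z_B^{1'}u-Z_B^{0'}Z_A^{1'}u$, whose $(2l,2l+1)$ component is $(W_l\overline W_l+\overline V_lV_l)u=-\Delta_lu$.
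\end{rem}

\section{The failure of Hartogs' phenomenon over $\mathscr H_1$}
Here and in the Appendix we use the $\mathbb H$-valued function $p:=|q|^2-s$ on $\mathscr H_n$. By (\ref{Y}), $Y_{4l+j}|q|^2=q_l\overline{e_j}+e_j\overline{q_l}$ and $Y_{4l+j}s=q_l\overline{e_j}-e_j\overline{q_l}$. Hence
\begin{equation}\label{p}
Y_{4l+j}\,p=2e_j\overline{q_l},\qquad Y_{4l+j}(pq_l)=(2|q_l|^2+p)e_j .
\end{equation}
For $n=1$ and $k=0$, the function $\Gamma_1$ is already a counterexample to Hartogs' phenomenon. For $k\geq1$ we construct one whose singular set is a $3$-sphere.

\begin{prop}
Let $n=1$, $k\geq1$, $\Omega:=\{|p-1|<\frac12\}$ and $K:=\{p=1\}$. Then $\Omega$ is bounded, $K$ is compact, $\Omega\setminus K$ is connected, and some $u\in\mathcal A_k(\Omega\setminus K)$ has no extension in $\mathcal A_k(\Omega)$.
\end{prop}
\begin{proof}
On $\Omega$ we have $\frac12<|q|^2<\frac32$ and $|s|<\frac12$. The map $(q,s)\mapsto(q/|q|,p-1)$ is a homeomorphism of $\Omega$ onto $S^3\times\{x\in\mathbb H:|x|<\frac12\}$ which takes $K$ to $S^3\times\{0\}$. This proves the first three assertions.

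Write $V=V_0$, $W=W_0$ and $\overline Q:=\sum_{j=1}^4e_jY_j=V+W\mathbf j$. For complex valued $g$ and $h$,
\begin{equation}\label{Q}
\overline Q(h-\mathbf jg)=(Wg+Vh)-\mathbf j(\overline Vg-\overline Wh).
\end{equation}
So (\ref{CF}) is equivalent to $\overline Q(u_{m+1}-\mathbf ju_m)=0$. The identity (\ref{Q}) also holds on $\mathbb H$, with the variable $x=\sum_jx_je_j$, if $\overline Q,V,W$ are replaced by
\begin{equation*}
\overline\partial:=\sum_{j=1}^4e_j\partial_{x_j},\qquad \widehat V:=\partial_{x_1}+\mathbf i\partial_{x_2},\qquad \widehat W:=\partial_{x_3}+\mathbf i\partial_{x_4}.
\end{equation*}
Since $|x|^{-2}$ is harmonic, its derivatives
\begin{equation*}
F_m:=\widehat V^{\,k-m}(-\widehat W)^m|x|^{-2},\qquad m=0,\ldots,k,
\end{equation*}
solve (\ref{CF}) with $\widehat V,\widehat W$ in place of $V,W$. This is the usual singular solution of the flat system. Thus $\overline\partial(F_{m+1}-\mathbf jF_m)=0$ on $\mathbb H\setminus\{0\}$.

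Now let $\Phi:=(p-1)q$, which maps $\Omega\setminus K$ into $\mathbb H\setminus\{0\}$. By (\ref{p}), $Y_j\Phi=ae_j$ with $a:=2|q|^2+p-1$. For any smooth $F:\mathbb H\setminus\{0\}\to\mathbb H$, the chain rule gives
\begin{equation*}
\overline Q(F\circ\Phi)=\sum_{i,j=1}^4e_j\,{\rm Re}(ae_j\overline{e_i})\,(\partial_{x_i}F)\circ\Phi=\overline a\,(\overline\partial F)\circ\Phi,
\end{equation*}
because $\sum_je_j\,{\rm Re}(ae_j\overline{e_i})=\sum_je_j\,{\rm Re}(\overline ae_i\overline{e_j})=\overline ae_i$. Therefore $u_m:=F_m\circ\Phi$ defines an element $u\in\mathcal A_k(\Omega\setminus K)$.

As $F_0=(-2)^kk!\,(x_1+\mathbf ix_2)^k|x|^{-2k-2}$, we have $|u_0(r,0)|=2^kk!\,|r^3-r|^{-k-2}$ for real $r\neq1$ close to $1$. So $u$ is unbounded near $(1,0)\in K$, whereas every element of $\mathcal A_k(\Omega)$ is real analytic by Lemma \ref{harm} and Corollary \ref{anal}.
\end{proof}

\section{Appendix}
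We prove Proposition \ref{fund} by the regularization method of \cite{Folland,Kaplan}. Since $N=|p|^2$, (\ref{p}) gives
\begin{equation*}
Y_{4l+j}N=4\,{\rm Re}(pq_l\overline{e_j}),\qquad Y_{4l+j}^2N=8|q_l|^2+4|q|^2 .
\end{equation*}
Summing over $l$ and $j$, we get $\sum_{a}(Y_aN)^2=16|q|^2N$ and $\sum_aY_a^2N=16(n+2)|q|^2$. Hence for $\varepsilon>0$ the smooth function $E_\varepsilon:=(N+\varepsilon^4)^{-n-1}$ satisfies
\begin{equation*}
\Delta_bE_\varepsilon=16(n+1)(n+2)\frac{\varepsilon^4|q|^2}{(N+\varepsilon^4)^{n+3}} .
\end{equation*}
The volume of $\{N<r^4\}$ is a constant times $r^{4n+6}$. It follows that $N^{-n-1}$ is locally integrable, and that the nonnegative function $\Delta_bE_1=O\big((1+N)^{-n-5/2}\big)$ has a finite positive integral, which we call $1/c_n$. For $\varphi\in C_0^\infty(\mathscr H_n)$, integration by parts and a dilation give
\begin{equation*}
\int E_\varepsilon\,\Delta_b\varphi=\int\varphi\,\Delta_bE_\varepsilon=\int\varphi(\varepsilon q,\varepsilon^2s)\,(\Delta_bE_1)(q,s)\,dq\,ds .
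\end{equation*}
Letting $\varepsilon\to0$, we obtain $\int N^{-n-1}\Delta_b\varphi=\varphi(0)/c_n$ by dominated convergence. \qed

\begin{thebibliography}{99}
\bibitem{Ehrenpreis} L. Ehrenpreis, A new proof and an extension of Hartogs' theorem, \emph{Bull. Amer. Math. Soc.} \textbf{67} (1961), 507--509.

\bibitem{Folland} G. B. Folland, A fundamental solution for a subelliptic operator, \emph{Bull. Amer. Math. Soc.} \textbf{79} (1973), 373--376.

\bibitem{Hamano} S. Hamano, Hartogs-Osgood theorem for separately harmonic functions, \emph{Proc. Japan Acad. Ser. A Math. Sci.} \textbf{83} (2007), 16--18.

\bibitem{Hormander} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{Kaplan} A. Kaplan, Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms, \emph{Trans. Amer. Math. Soc.} \textbf{258} (1980), 147--153.

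\bibitem{MPT} M. Maggesi, D. Pertici and G. Tomassini, Extension and tangential CRF conditions in quaternionic analysis, arXiv:1909.12751.

\bibitem{Pertici} D. Pertici, Funzioni regolari di pi\`u variabili quaternioniche, \emph{Ann. Mat. Pura Appl.} \textbf{151} (1988), 39--65.

\bibitem{SR} Y. Shi and G. Ren, The tangential $k$-Cauchy-Fueter operator on right-type groups and its Bochner-Martinelli type formula, \emph{Adv. Appl. Clifford Algebr.} \textbf{33} (2023).

\bibitem{SW} Y. Shi and W. Wang, The tangential $k$-Cauchy-Fueter complexes and Hartogs' phenomenon over the right quaternionic Heisenberg group, \emph{Ann. Mat. Pura Appl.} \textbf{199} (2020), 651--680; arXiv:1809.03748.

\bibitem{Wang10} W. Wang, The $k$-Cauchy-Fueter complex, Penrose transformation and Hartogs' phenomenon for quaternionic $k$-regular functions, \emph{J. Geom. Phys.} \textbf{60} (2010), 513--530.

\bibitem{Wang23} W. Wang, On the boundary complex of the $k$-Cauchy-Fueter complex, \emph{Ann. Mat. Pura Appl.} (2023), doi:10.1007/s10231-023-01319-w; arXiv:2210.13656.
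\end{thebibliography}

\end{document}
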